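\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=29mm]{geometry}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Rohrlich-type divisor sums for mock modular forms of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

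\begin{abstract}
We extend the formula of Jeon--Kang--Kim--Matsusaka for Rohrlich-type divisor sums to functions that are not modular, on any cofinite Fuchsian group with a cusp. The extension covers mock modular forms of every depth whose shadows are square-integrable and of weight less than $2$. For these forms the normalized divisor sums converge, with a power saving, for every bounded Lipschitz test function. The bound $2$ is sharp. As applications, we extend (1) the valence formula, (2) Rohrlich's formula, (3) the formula of Bruinier--Kohnen--Ono, and (4) the formula of Bringmann--Kane to all these forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bbH=\{\tau=u+iv: v>0\}$, $\partial\bbH=\R\cup\{\infty\}$ and $q=e(\tau)=e^{2\pi i\tau}$. Let $\Gamma\subset\SL_2(\R)$ be a cofinite Fuchsian group that contains $-I$ and has $\infty$ as a cusp of width $1$, with stabilizer $\Gamma_\infty$. We write $V$ for the volume of $X=\Gamma\backslash\bbH$ with respect to $\mathrm{dvol}=\dd u\,\dd v/v^2$, and $\omega_z$ for the order of the stabilizer of $z$ in $\Gamma/\{\pm I\}$. We put $(f|_k\gamma)(\tau)=(c\tau+d)^{-k}f(\gamma\tau)$, using the principal branch. Modular forms may have any real weight and any unitary multiplier. The following analogue of Jensen's formula is due to Rohrlich~\cite{Roh}.

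\begin{theorem*}
Let $K$ be the constant term at $s=1$ of the weight $0$ Eisenstein series attached to $\infty$. If a meromorphic modular form $f$ of weight $k$ is finite and nonzero at every cusp and $f(i\infty)=1$, then
\[
\frac1V\int_X\log(v^{k/2}|f|)\dvol=2\pi\sum_{z\in X}\frac{\ord_z(f)}{\omega_z}K(z)-\frac k2 .
\]
\end{theorem*}

Other functions have been summed over divisors by Bruinier--Kohnen--Ono~\cite{BKO}, Bringmann--Kane--L\"obrich--Ono--Rolen~\cite{BKLOR} and Bringmann--Kane~\cite{BK}. For $\Gamma_0(N)$, Jeon--Kang--Kim--Matsusaka~\cite[Theorem 1.1]{JKKM} derived all these results from one identity, in which the test function is $\xi_2g$ for a smooth form $g$ of weight $2$. Versions of the individual formulas are also known for other Fuchsian groups~\cite{CJS,BJS} and for hyperbolic $3$-space~\cite{HIPT}.

All of this work uses the $\Gamma$-invariance of the divisor, which already fails for the Eisenstein series $E_2$. Zeros of certain quasimodular forms have been counted in individual fundamental domains by Gun--Oesterl\'e~\cite{GO} and van Ittersum--Ringeling~\cite{IR}. Sebbar~\cite{Seb} has found the asymptotic number of zeros of $E_2$ and their distribution near the rational cusps.

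Here we prove the identity of \cite{JKKM}, for arbitrary $g$, without assuming that $f$ is modular. For a function $F$ on $X$, consider
\[
\Div_y(f,F)\coloneqq Vy\sum_{z\in\Gamma_\infty\backslash\bbH,\ \Im z>y}\ord_z(f)F(z).
\]
We call a holomorphic function $f\ne0$ on $\bbH$ a \emph{boundary modular form} of weight $k$ if there are holomorphic functions $f_x(\tau)$, jointly continuous in $(\tau,x)\in\bbH\times\partial\bbH$, such that
\begin{equation}\label{eq:bm}
f_\infty=f,\qquad f_{\gamma x}|_k\gamma=\chi(\gamma)f_x\quad(\gamma\in\Gamma),\qquad|\chi(\gamma)|=1.
\end{equation}
We use the same name for a quotient of two such functions. Meromorphic modular forms are examples, with $f_x=f$.

Let $\Theta=\frac1{2\pi i}\partial_\tau$, $R_0=2i\partial_\tau$, $\mathcal D_kf=\Theta f/f-k/(4\pi v)$, $\xi_kg=2iv^k\overline{\partial_{\bar\tau}g}$ and $\Delta_k=-\xi_{2-k}\xi_k$. With the Poisson kernel $p(\tau,x)=v/(\pi|\tau-x|^2)$, we define
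\[
L_f\coloneqq\int_\R\log(v^{k/2}|f_x|)\,p\,\dd x,\qquad D_f\coloneqq\int_\R\mathcal D_kf_x\,p\,\dd x,\qquad W_f\coloneqq-\frac1{2\pi^2}\int_\R\frac{\log|f_x(\tau)|}{(\tau-x)^2}\,\dd x .
\]
If $\mathcal F\subset\bbH$ is a Borel set of representatives for $X$, we define a measure $\mu_f$ on $X$ by
\[
\int_XF\,\dd\mu_f\coloneqq\int_\R\sum_{z\in\mathcal F}\frac{\ord_z(f_x)}{\omega_z}F(z)\,p(z,x)\,\dd x .
\]
For each cusp $\rho$ of $X$, fix $\sigma_\rho\in\SL_2(\R)$ with $\sigma_\rho\infty=\rho$, where $\sigma_\infty=I$, and let $\ell_\rho$ be the resulting width. Let $X_Y$ be $X$ with the regions $\sigma_\rho\{v>Y\}$ removed. For forms $a,b$ of weight $w$, put $\langle a,b\rangle_Y=\int_{X_Y}a\bar b\,v^w\dvol$.

\begin{theorem}\label{thm:main}
Let $f$ be a boundary modular form of weight $k$.
\begin{enumerate}
\item For every continuous $F$ of compact support on $X$, we have $\lim_{y\to0}\Div_y(f,F)=\int_XF\,\dd\mu_f$.
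\item Let $g$ be a smooth modular form of weight $2$ with trivial multiplier. For almost every large $Y$,
\begin{multline*}
\langle\xi_2\Delta_2g,L_f\rangle_Y+2\pi\langle R_0\xi_2g,W_f\rangle_Y-2\pi\langle W_f,\Delta_2g\rangle_Y\\
=-2\pi\int_{X_Y}\xi_2g\,\dd\mu_f+\sum_\rho\Bigl(C_{1,\rho}(Y)+\overline{C_{2,\rho}(Y)}\Bigr),
\end{multline*}
where
\begin{align*}
C_{1,\rho}(Y)&\coloneqq-2\pi\int_{iY}^{\ell_\rho+iY}\bigl(D_f|_2\sigma_\rho-\overline{W_f|_2\sigma_\rho}\bigr)\cdot(\xi_2g)|_0\sigma_\rho\,\dd\tau,\\
C_{2,\rho}(Y)&\coloneqq\int_{iY}^{\ell_\rho+iY}\Bigl(L_f|_0\sigma_\rho\cdot(\Delta_2g)|_2\sigma_\rho+\frac k2\,g|_2\sigma_\rho\Bigr)\dd\tau .
\end{align*}
\end{enumerate}
\end{theorem}

If $f$ is a meromorphic modular form, then $L_f=\log(v^{k/2}|f|)$, $D_f=\mathcal D_kf$, $W_f=0$, and $\mu_f$ is the weighted divisor of $f$. Both sides of (2) are then continuous for large $Y$, and letting $Y\to\infty$ gives \cite[Theorem 1.1]{JKKM}.

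Our second theorem provides non-modular examples and removes the condition on the support of $F$. Call a holomorphic modular form \emph{admissible} if it has weight less than $2$ and finite Petersson norm. Thus it is a cusp form of weight less than $2$, or any form of weight less than $1$, constants included. A \emph{completed form} of weight $k$ and depth at most $d$ is a smooth modular form $\hat f$ of weight $k$, of growth $O(e^{Cv})$ at each cusp, such that
\begin{equation}\label{eq:mock}
\partial_{\bar\tau}\hat f=\sum_jv^{-\kappa_j}\,\overline{h_j}\,\hat f_j .
\end{equation}
Here the sum is finite, and empty if $d=0$. The shadows $h_j$ are admissible of weight $2-\kappa_j$, and the $\hat f_j$ are completed forms of weight $k-\kappa_j$ and depth at most $d-1$. Apart from admissibility, this is the usual notion of higher depth (cf.~\cite{ABMP}). By a \emph{mock modular form} we mean the holomorphic part of a completed form (see Section~\ref{sec:bv}). This class contains the quasimodular forms, the mock theta functions, and the holomorphic parts of all harmonic Maass forms of positive weight with cuspidal shadow. It is closed under products, under $\Theta$, and under sums of forms with the same weight and multiplier.

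\begin{theorem}\label{thm:mock}
Let $f$ be a quotient of nonzero mock modular forms of any weights and depths. Then $f$ is boundary modular, $\mu_f$ has finite total variation, and Theorem~\ref{thm:main}(1) holds for every bounded continuous $F$. Moreover, there is $\delta=\delta(f)>0$ such that, for every bounded Lipschitz function $F$ on $X$,
\[
\Div_y(f,F)=\int_XF\,\dd\mu_f+O(y^\delta)\qquad(y\to0).
\]
\end{theorem}

The restriction on the weight of the shadows cannot be relaxed.

\begin{theorem}\label{thm:sharp}
Let $f$ be the holomorphic part of a harmonic Maass form of weight $k\le0$ whose shadow, of weight $2-k\ge2$, is a nonzero cusp form. Then $f$ is not boundary modular of weight $k$, and $\Div_y(f,F)\to0$ for every continuous $F$ of compact support.
\end{theorem}

We do not treat non-cuspidal shadows of weight at least $1$, and our $\delta$ is not explicit.

Sections~\ref{sec:prelim} and \ref{sec:main} prove Theorem~\ref{thm:main} by combining the Stokes argument of \cite{JKKM} with the equidistribution of closed horocycles. For quasimodular forms, the parameter $x$ is the parameter $\lambda$ of \cite{IR}. Averaging divisors against the Poisson kernel follows the theory of harmonic currents, as used by Deroin--Dujardin~\cite{DD}. Most of the work lies in Section~\ref{sec:mock}, where we prove Theorem~\ref{thm:mock} by showing that the zeros do not escape into the cusps. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:app} extends the first four applications of \cite{JKKM} to mock modular forms.

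\section{Boundary modular forms}\label{sec:prelim}

All terms in Theorem~\ref{thm:main} are additive under multiplication of forms. In Sections~\ref{sec:prelim}--\ref{sec:mock} we therefore assume that $f$ is holomorphic. We put $U_x=\log(v^{k/2}|f_x|)$. The letter $\delta\in(0,1)$ denotes a constant that may decrease from line to line.

\subsection{Closed horocycles}

Let $G=\SL_2(\R)$, and let $M_\tau\in G$ be the upper triangular matrix with positive diagonal that acts by $w\mapsto u+vw$. The map $\sigma\mapsto(\tau,x)=(\sigma i,\sigma\infty)$ identifies $G/\{\pm I\}$ with $\bbH\times\partial\bbH$. The probability measures $p(\tau,x)\,\dd x$ form a $G$-equivariant family, and the invariant probability measure on $\Gamma\backslash G$ is $V^{-1}p\,\dd x\dvol$. H\"older norms on $\Gamma\backslash G$ refer to a left-invariant metric and include the supremum norm.

\begin{lemma}[{\cite{Sar}, \cite[Theorem 1]{Str}}]\label{lem:horo}
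For $\varphi\in C_c(\Gamma\backslash G)$ and $n\in\Z$, we have
\[
\lim_{y\to0}\int_0^1\varphi(M_{u+iy})e(-nu)\,\dd u=\delta_{n,0}\int_{\Gamma\backslash G}\varphi .
\]
If $\varphi$ is H\"older continuous of exponent $a$, the error is $O_n(\|\varphi\|_{C^a}y^\delta)$ with $\delta=\delta(\Gamma,a)$.
\end{lemma}

The estimate in \cite{Str} concerns smooth functions on arbitrary horocycle segments. The form above follows by partial integration in $u$ and by smoothing $\varphi$.

\begin{lemma}\label{lem:family}
No $f_x$ vanishes identically. The divisor of $f_x$, viewed as a measure, is vaguely continuous in $x$. On each compact subset of $\bbH$, the functions $U_x$ and $\mathcal D_kf_x$ are bounded in $L^1$ uniformly in $x$.
\end{lemma}

\begin{proof}
The set of $x$ with $f_x\equiv0$ is closed and $\Gamma$-invariant, and it omits $\infty$. It is empty because every $\Gamma$-orbit in $\partial\bbH$ is dense. Take a disc whose boundary contains no zero of $f_{x_0}$. For $x$ near $x_0$, Hurwitz's theorem factors $f_x$ on this disc as a monic polynomial of fixed degree times a zero-free function, both continuous in $x$. The other claims follow, since $\partial\bbH$ is compact.
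\end{proof}

By \eqref{eq:bm} and the equivariance of $p\,\dd x$, it follows that $L_f,D_f,W_f$ are locally integrable modular forms of weights $0,2,2$, and that $\mu_f$ is a Radon measure independent of $\mathcal F$.

\subsection{An auxiliary identity of currents}

\begin{lemma}\label{lem:Stokes}
For a smooth $\Gamma$-invariant function $F$, the invariant form
\[
\Omega_F\coloneqq2\pi D_fF\,\dd\tau-\bigl(2iL_f\,\partial_{\bar\tau}F+2\pi\overline{W_f}F\bigr)\dd\bar\tau
\]
satisfies, in the sense of currents,
\[
\dd\Omega_F=2\pi F\,\dd\mu_f+\Bigl(L_f\Delta_0F+4\pi iv^2\bigl(\overline{W_f}\,\partial_\tau F-W_f\,\partial_{\bar\tau}F\bigr)-\frac k2F\Bigr)\dvol .
\]
\end{lemma}

\begin{proof}
Put $\nabla^2=4\partial_\tau\partial_{\bar\tau}$. We have $-2i\partial_\tau U_x=2\pi\mathcal D_kf_x$ and
\begin{equation}\label{eq:PL}
\nabla^2U_x=2\pi\sum_z\ord_z(f_x)\delta_z-\frac k{2v^2}.
\end{equation}
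Since $\partial_\tau p=1/(2\pi i(\tau-x)^2)$ has integral $0$ over $\R$, we also have $\int U_x\,\partial_\tau p\,\dd x=\pi iW_f$. Hence $\Omega_F$ is the integral over $x$ of
\[
-2i\bigl(Fp\,\partial_\tau U_x\,\dd\tau+U_x\,\partial_{\bar\tau}(Fp)\,\dd\bar\tau\bigr).
\]
The exterior derivative of this form is $(Fp\,\nabla^2U_x-U_x\nabla^2(Fp))\,\dd u\wedge\dd v$. As $p$ is harmonic,
\[
\nabla^2(Fp)=p\nabla^2F+4\partial_\tau F\,\partial_{\bar\tau}p+4\partial_{\bar\tau}F\,\partial_\tau p .
\]
It remains to integrate over $x$. This is justified by Lemma~\ref{lem:family}, because $p$ and its derivatives are $O((1+x^2)^{-1})$ locally uniformly in $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The divisor sum}

Let $\psi\in C_c(\R_{>0})$. Choose $\psi_0\in C_c(\R)$ of integral $1$, and put $\Psi(\tau)=\psi_0(u)\psi(v)$. By Lemma~\ref{lem:family},
\[
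\varphi(\sigma)\coloneqq\sum_{z\in\bbH}\ord_z(f_{\sigma\infty})F(z)\Psi(\sigma^{-1}z)
\]
belongs to $C_c(\Gamma\backslash G)$. Unfolding the action of $\Gamma_\infty$ gives
\[
\int_0^1\varphi(M_{u+iy})\,\dd u=y\sum_{z\in\Gamma_\infty\backslash\bbH}\ord_z(f)F(z)\psi(\Im z/y).
\]
If $\sigma$ corresponds to $(\tau,x)$, then for fixed $x$ and $z$ we have
\[
\int_\bbH\Psi(\sigma^{-1}z)\frac{p(\tau,x)}{p(z,x)}\dvol(\tau)=\int_0^\infty\psi(t)\frac{\dd t}{t^2}.
\]
To see this, move $x$ to $\infty$; then $\sigma=M_\tau$ and the ratio of the kernels is $v/\Im z$. Unfolding the action of $\Gamma$ now shows that $\varphi$ has mean $V^{-1}\int F\,\dd\mu_f\cdot\int\psi(t)t^{-2}\dd t$, and Lemma~\ref{lem:horo} applies.

We may assume $F\ge0$. Squeezing the indicator function of $(1,2]$ between functions $\psi$, we obtain
\[
S(y)\coloneqq Vy\sum_{y<\Im z\le2y}\ord_z(f)F(z)\longrightarrow\frac12\int_XF\,\dd\mu_f .
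\]
The function $S$ vanishes for large $y$ and is bounded. Part (1) follows from $\Div_y(f,F)=\sum_{j\ge0}2^{-j}S(2^jy)$ by dominated convergence.

\subsection{At cusps}

Put $F=\xi_2g$. Then $2i\partial_{\bar\tau}F=\overline{\Delta_2g}$, $\Delta_0F=\xi_2\Delta_2g$ and $\dd(\bar g\,\dd\bar\tau)=-F\dvol$. Let $\Omega=\Omega_F-\frac k2\bar g\,\dd\bar\tau$. By Lemma~\ref{lem:Stokes}, $\int_{X_Y}\dd\Omega$ equals the left-hand side of (2) plus $2\pi\int_{X_Y}F\,\dd\mu_f$. So (2) is the assertion
\begin{equation}\label{eq:St}
\int_{X_Y}\dd\Omega=-\sum_\rho\int_{iY}^{\ell_\rho+iY}\sigma_\rho^*\Omega .
\end{equation}
Let $\theta$ be a smooth function of compact support in the range of large $Y$. The function $\Xi=\int\theta(Y)\mathbf 1_{X_Y}\dd Y$ is smooth and compactly supported on $X$, and $\dd\Xi=-\theta(v)\,\dd v$ in each cusp. The equality $\int\Xi\,\dd\Omega=-\int\dd\Xi\wedge\Omega$ is exactly \eqref{eq:St} integrated against $\theta$. Hence \eqref{eq:St} holds for almost every large $Y$. \qed

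\section{Proof of Theorem \ref{thm:mock}}\label{sec:mock}

From now on we scale the $\sigma_\rho$ so that $\ell_\rho=1$.

\subsection{Boundary values}\label{sec:bv}

An admissible form $h$ of weight $2-\kappa$ satisfies
\begin{equation}\label{eq:h}
h(w)\ll(\Im w)^{-a}\qquad(\Im w\le1)
\end{equation}
for some $a<1$. Indeed, one can take $a=1-\kappa/2$ for cusp forms and $a=2-\kappa$ otherwise. As in \cite{BN}, we treat $\bar\tau$ as an independent variable.

\begin{lemma}
For a completed form $\hat f$ there is a unique function $f_z(\tau)$ on $\bbH\times\bbH$, holomorphic in $\tau$ and $\bar z$, with $f_\tau(\tau)=\hat f(\tau)$. It extends continuously to $z\in\bbH\cup\partial\bbH$, and $f_{\gamma z}|_k\gamma=\chi(\gamma)f_z$ for $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
A function holomorphic in $(\tau,\bar z)$ is determined by its values on $z=\tau$. This gives uniqueness and the transformation law. For existence, define by induction on the depth
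\begin{equation}\label{eq:fz}
f_z(\tau)\coloneqq\hat f(\tau)+\sum_j\int_\tau^z\overline{h_j(w)}\Bigl(\frac{\tau-\bar w}{2i}\Bigr)^{-\kappa_j}(f_j)_w(\tau)\,\dd\bar w .
\end{equation}
By \eqref{eq:mock}, this is holomorphic in $\tau$. By \eqref{eq:h} and induction, $\partial_{\bar z}f_z\ll(\Im z)^{-a}$ locally uniformly near real $z$, so $f_z$ extends continuously to $\R$. The transformation law then gives the extension to $\infty$.
\end{proof}

The \emph{holomorphic part} of $\hat f$ is $f\coloneqq f_\infty$. By the lemma, it is boundary modular if it is nonzero. The completions of $f_1f_2$ and $\Theta f$ are $\hat f_1\hat f_2$ and $\Theta\hat f-\frac k{4\pi v}\hat f$.

\subsection{Expansion at a cusp}

Fix a cusp $\rho$ and put $\phi_x=f_{\sigma_\rho x}|_k\sigma_\rho$. These are the boundary values of the completed form $\hat f|_k\sigma_\rho$ on $\sigma_\rho^{-1}\Gamma\sigma_\rho$, and all shadows in this subsection are forms on that group. For real $x$, put $\zeta=-i(\tau-x)$, so that $\Re\zeta=v$.

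A \emph{letter} is a pair $(h,\beta)$, where $h=\sum_{n\ge0}b(n)q^n$ is admissible of weight $2-\kappa$ and $\beta=\kappa+m$ with $m\in\Z_{\ge0}$. The exponents $n$ lie in one class modulo $1$. Put $H(t)=\overline{h(x+i\bar t)}$. Uniformly in $x$, we have
\begin{equation}\label{eq:H}
H(t)-\overline{b(0)}\ll|t|^{-a}e^{-c|t|}\quad(|\arg t|\le3\pi/8),\qquad b(0)=0\ \text{ unless }\beta>1,
\end{equation}
with $c>0$. To a word of letters we attach the absolutely convergent integral
\begin{equation}\label{eq:iter}
\int_{0<t_1<\dots<t_l}\prod_{j=1}^lH_j(t_j)(\zeta+t_j)^{-\beta_j}\,\dd t_j .
\end{equation}

Integrate the $\bar z$-derivative of \eqref{eq:fz} along the vertical line from $\infty$ to $x$, and iterate. This writes $\phi_x$ as a finite sum of integrals \eqref{eq:iter}, the empty one included. The coefficients are multiples of the holomorphic parts at $\rho$ of the forms in the recursion \eqref{eq:mock}. The same integration from $\infty$ to $\tau$ shows inductively that these coefficients are $O(e^{Cv})$. As they are periodic up to a unimodular constant, they are $q$-series with exponents bounded below.

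If some $H_j$ in \eqref{eq:iter} is constant and $\beta_j>1$, we can integrate over $t_j$. This removes the letter. It adds $\beta_j-1$ to the exponent of a neighbor or, at the endpoint $0$, produces a factor $\zeta^{1-\beta_j}$. In this way we eliminate all shadows of weight $0$. By multilinearity, we are left with words of length at most $d$ in letters $(h_j,\beta_j)$, $1\le j\le r$, such that $0<\kappa_j<2$ and the $h_j$ with the same $(\kappa_j,m_j)$ are linearly independent.

Consider the free associative $\C$-algebra on $e_1,\dots,e_r$ modulo words of length greater than $d$. Let $\mathcal U$ be the unipotent group in it whose Lie algebra is generated by the $e_j$. Let $\Phi(\zeta,x)$ be the sum of all words, each with coefficient \eqref{eq:iter}. This is the transport of $\sum_jH_j(t)(\zeta+t)^{-\beta_j}e_j\,\dd t$ from $0$ to $\infty$. Such transports lie in $\mathcal U$, depend only on the homotopy class of the path, and multiply under concatenation~\cite{Chen}. We obtain
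\begin{equation}\label{eq:exp}
\phi_x(\tau)=\sum_\nu a_\nu(\zeta,x)q^\nu,\qquad a_\nu(\zeta,x)=A_\nu(\zeta^{-1},\Phi(\zeta,x)).
\end{equation}
Here $\nu$ is bounded below and lies in finitely many classes modulo $1$. The $A_\nu$ are regular functions on $\C\times\mathcal U$, lie in a finite-dimensional space, and do not depend on $x$. For fixed $v_0>0$, \eqref{eq:H} gives $\Phi=1+O(|\zeta|^{-\delta})$ on $v\ge v_0$. Hence, uniformly in $x$, the part of \eqref{eq:exp} with $\nu\ge\nu'$ is $O(e^{-2\pi\nu'v})$, and so are its $\tau$-derivatives.

Our goal is to show that the leading coefficient in \eqref{eq:exp} does not degenerate at any $x$. Let $\Sigma$ be the sector $|\zeta|>1$, $|\arg\zeta|<5\pi/4$ on the Riemann surface of the logarithm.

\begin{lemma}\label{lem:asym}
Let $A$ be a regular function on $\C\times\mathcal U$. Then $A(\zeta^{-1},\Phi(\zeta,x))$ extends to a bounded holomorphic function on $\Sigma$. Uniformly in $x$, it has an asymptotic expansion $\sum_s\alpha_s(x)\zeta^{-s}$, where $s$ runs over a discrete subset of $\R_{\ge0}$ and the $\alpha_s$ are continuous. If all $\alpha_s$ vanish at some $x$, then the function vanishes identically for that $x$.
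\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of holomorphic functions on $\Sigma$ having an expansion in powers of $\zeta^{-1}$ whose remainder after $m$ terms is at most $C^{m+1}m!\,|\zeta|^{-m}$ for all $m$. This is an algebra. Since $\Sigma$ has opening greater than $\pi$, Watson's theorem says that an element of $\mathcal G$ with zero expansion is zero~\cite[Chapter 4]{Bal}.

We continue \eqref{eq:iter} to $\Sigma$ by integrating along a ray $\arg t=\vartheta$ with $|\vartheta|\le3\pi/8$ and $|\arg\zeta-\vartheta|\le7\pi/8$. After splitting off the constant terms of the $H_j$ and integrating them as above, we may assume that every $H_j$ decays exponentially. Taylor's formula for $\prod_j(1+t_j/\zeta)^{-\beta_j}$ has remainder at most $C^{m+1}|t_l/\zeta|^m$ after $m$ terms. By \eqref{eq:H}, the integral therefore lies in $\zeta^{-\beta_1-\dots-\beta_l}\mathcal G$, with constants independent of $x$ and coefficients continuous in $x$. Thus $A(\zeta^{-1},\Phi)$ is a finite sum of elements of spaces $\zeta^{-b}\mathcal G$, with $b\ge0$ distinct modulo $1$. Watson's theorem applies to each summand.
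\end{proof}

\begin{lemma}\label{lem:indep}
The functions $n\mapsto b_j(n)n^{\beta_j-1}$, $1\le j\le r$, are linearly independent on $n>0$.
\end{lemma}

\begin{proof}
Suppose that there is a nontrivial relation with coefficients $\epsilon_j$. We may assume that all forms in it have exponents in the same class modulo $1$. For a pair $(\kappa,m)$ occurring in the relation, let $h=\sum b(n)q^n\ne0$ be the sum of the corresponding $\epsilon_jh_j$. Then
\[
\int_y^{2y}\!\!\int_0^1|h|^2v^{2-\kappa}\dvol\asymp y^{-1}\qquad(y\to0).
\]
The upper bound holds because the $h_j$ are square-integrable and each orbit has $O(1/y)$ points in this region~\cite[Lemma 2.10]{Iwa}. For the lower bound, Lemma~\ref{lem:horo} shows that the region contains $\gg1/y$ disjoint translates of a fixed small disc. Translation multiplies each $\epsilon_j$ by a unimodular constant. By linear independence of the $h_j$, the integrals over these discs are bounded below.

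Parseval's formula now gives $\sum|b(n)|^2e^{-4\pi ny}\asymp y^{\kappa-2}$. Hence $\sum_{n\le T}|b(n)|^2\asymp T^{2-\kappa}$, and for a large fixed $C$,
\[
\sum_{T<n\le CT}|b(n)n^{\kappa+m-1}|^2\asymp T^{\kappa+2m}.
\]
Since $0<\kappa<2$, different pairs have different values of $\kappa+2m$. The term with the largest value cannot cancel.
\end{proof}

The next proof uses the Stokes phenomenon. For a single integral, the jump is the Eichler integral familiar from the resurgence of Mordell integrals (see~\cite{GMP}).

\begin{proposition}\label{prop:dense}
For every real $x$, the curve $\{(\zeta^{-1},\Phi(\zeta,x)):\zeta\in\Sigma\}$ is Zariski dense in $\C\times\mathcal U$.
\end{proposition}

\begin{proof}
Let $\iota$ be the automorphism $e_j\mapsto e^{i\pi\beta_j}e_j$. For $s>2$, put $\Phi_\pm=\Phi(e^{\pm i\pi}s,x)$. Then $\iota^{\pm1}(\Phi_\pm)$ is the transport of $\sum_jH_j(t)(s-t)^{-\beta_j}e_j\,\dd t$ along the ray $\arg t=\pm\pi/4$. Therefore
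\[
\Phi_+=\theta_s(\Phi_-),\qquad\theta_s(Q)\coloneqq\iota^{-2}(Q)\,\iota^{-1}(E(s)),
\]
where $E(s)$ is the transport along the path from $e^{-i\pi/4}\infty$ through $0$ to $e^{i\pi/4}\infty$. By \eqref{eq:H}, we may translate this path by $s-1$. Substituting $t=s+t'$ and inserting the Fourier series of the $H_j$, we see that $E(s)$ is an absolutely convergent series in exponentials $e^{-2\pi\nu s}$ with constant coefficients. Here $\nu\ge0$ runs over a discrete set. By Hankel's formula, the coefficient of $e_j$ in $E(s)$ is
\[
E_j(s)=\frac{2\pi i}{\Gamma(\beta_j)}\sum_{n>0}\overline{b_j(n)}\,e(-nx)\,(2\pi n)^{\beta_j-1}e^{-2\pi ns}.
\]

Let $\mathcal Z$ be the Zariski closure of the curve, and let $\theta_s$ act on the second factor of $\C\times\mathcal U$. If $A$ vanishes on $\mathcal Z$, expand $A\circ\theta_s=\sum_\nu B_\nu e^{-2\pi\nu s}$ with regular functions $B_\nu$. Then
\[
\sum_\nu B_\nu(-1/s,\Phi_-)e^{-2\pi\nu s}=A(-1/s,\Phi_+)=0 .
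\]
If $\nu$ were the least index for which $B_\nu$ does not vanish on $\mathcal Z$, then $B_\nu(\zeta^{-1},\Phi)$ would decay exponentially on the ray $\arg\zeta=-\pi$. This contradicts Lemma~\ref{lem:asym}. Hence $\theta_s(\mathcal Z)\subset\mathcal Z$ for all $s$, and equality holds because $\theta_s$ is an automorphism of the variety.

The elements of $\mathcal U$ that preserve $\mathcal Z$ under right multiplication form an algebraic subgroup. Considering $\theta_s\theta_{s'}^{-1}$, we see that it contains $\iota^{-1}(E(s')^{-1}E(s))$. By Lemma~\ref{lem:indep}, the vectors $(E_j(s)-E_j(s'))_j$ span $\C^r$, so the subgroup maps onto the abelianization $\C^r$ of $\mathcal U$. As $\mathcal U$ is nilpotent, the subgroup is all of $\mathcal U$. Since $\zeta^{-1}$ is not constant, $\mathcal Z=\C\times\mathcal U$.
\end{proof}

Let $\ord^*_\rho(f)$ be the least $\nu$ with $A_\nu\ne0$. By Proposition~\ref{prop:dense} and Lemma~\ref{lem:asym},
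\[
\ord_\rho^*(f)=-\lim_{v\to\infty}\frac{\log|\phi_x(iv)|}{2\pi v}\qquad\text{for every }x\in\R .
\]
So $\ord^*_\rho$ is independent of our choices, is additive, and extends to quotients. For modular forms it is the usual order.

Let $K_\rho$ be the constant term at $s=1$ of the Eisenstein series at $\rho$. The Kronecker limit formula~\cite{Gol} states that $-2\pi K_\rho=\log(v^{2\pi/V}|\eta_\rho|)$, where $\eta_\rho$ is a holomorphic modular form of weight $4\pi/V$. It has order $1$ at $\rho$ and no other zero. Replacing $f$ by
\begin{equation}\label{eq:norm}
f\prod_\rho\eta_\rho^{-\ord^*_\rho(f)}
\end{equation}
changes neither its zeros nor $\mu_f$. For the rest of this section we assume that $\ord^*_\rho(f)=0$ for all $\rho$. In particular, $\phi_x$ is bounded on $v\ge v_0$, uniformly in $x$.

\subsection{A lower bound}

\begin{lemma}\label{lem:jet}
There are $J$, $N$ and $Y_0>1$ such that $\max_{j\le J}|\phi_x^{(j)}(\tau)|\gg|\tau-x|^{-N}$ for all $x\in\R$ and $v\ge Y_0$.
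\end{lemma}

\begin{proof}
By periodicity we may take $x\in[0,1]$. The coefficients $\alpha_s$ in the expansion of $a_0$ have no common zero. By compactness, there is $s_0$ with $\max_{s\le s_0}|\alpha_s(x)|\gg1$. For an exponent $s\le s_0$, apply to $a_0$ the product of the operators $\zeta\partial_\zeta+s'$ over the other exponents $s'\le s_0$. The result is a nonzero constant times $\alpha_s(x)\zeta^{-s}$, plus $o(|\zeta|^{-s_0})$. Thus, for large $|\zeta|$, some derivative of $a_0$ of bounded order is $\gg|\zeta|^{-N}$. Since $\phi_x-a_0$ and its derivatives decay exponentially in $v$, this proves the lemma for $v\ge C\log|\zeta|$ with $C$ large.

Now let $Y_0\le v\le C\log|\zeta|$. Letting $x\to\infty$ in \eqref{eq:exp} gives $\sum A_\nu(0,1)q^\nu=\phi_\infty\ne0$. Let $\nu_1\ge0$ be the first exponent in this series. Choose an integer $m>2\pi\nu_1C$ and put $\mathcal L=\prod_{\nu<\nu_1}(\Theta-\nu)^m$, where $\nu$ runs over the exponents in \eqref{eq:exp}. Cauchy's estimate in $\Sigma$ gives $\partial_\zeta^ja_\nu\ll|\zeta|^{-j}$. Hence, for $\nu<\nu_1$,
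\[
\mathcal L(a_\nu q^\nu)\ll|\zeta|^{-m}=o(|q^{\nu_1}|).
\]
As $Y_0\to\infty$, the terms with $\nu>\nu_1$ also contribute $o(|q^{\nu_1}|)$, whereas $\mathcal L(a_{\nu_1}q^{\nu_1})$ is asymptotic to a nonzero constant times $q^{\nu_1}$. For large $Y_0$ we get $|\mathcal L\phi_x|\gg|q^{\nu_1}|\ge|\zeta|^{-m}$.
\end{proof}

\subsection{The logarithm on closed horocycles}

Define $\mathbf U(\sigma)=U_{\sigma\infty}(\sigma i)$ on $\Gamma\backslash G$. Thus $\mathbf U(M_\tau)=\log(v^{k/2}|f(\tau)|)$.

\begin{proposition}\label{prop:log}
The function $\mathbf U$ is integrable. For bounded Lipschitz $\varphi$ on $\Gamma\backslash G$, $n\in\Z$ and $y\le1$,
\[
\int_0^1(\mathbf U\varphi)(M_{u+iy})e(-nu)\,\dd u=\delta_{n,0}\int_{\Gamma\backslash G}\mathbf U\varphi+O_n(\|\varphi\|_{\mathrm{Lip}}\,y^\delta).
\]
\end{proposition}

\begin{proof}
We first prove that, uniformly in $y\le1$,
\begin{equation}\label{eq:tail}
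\mathrm{meas}\{u\in[0,1]:|\mathbf U(M_{u+iy})|>t\}\ll e^{-\delta t}.
\end{equation}
Let $z=u+iy$. Suppose that $z=\gamma\sigma_\rho\tau$ with $\gamma\in\Gamma$ and $\Im\tau>Y_0$. Then $\gamma\sigma_\rho=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ has $c\ne0$, and we put $x=-d/c$ and $R(z)=|\tau-x|\ge\Im\tau$. For all other $z$ put $R(z)=1$. In the first case,
\[
y\le|z-a/c|=\frac1{c^2R(z)}\le\frac{\sqrt y}{|c|}.
\]
There are $O(C^2)$ double cosets with $0<|c|\le C$~\cite[Proposition 2.8]{Iwa}. For $T\ge1$, it follows that
\begin{equation}\label{eq:R}
\mathrm{meas}\{u\in[0,1]:R(u+iy)>T\}\ll\sum_{0<c^2\le1/(yT)}\frac{\sqrt y}{|c|}\ll T^{-1/2},
\end{equation}
where the sum is over double cosets.

Put $\Psi_z=f|_kM_z$. After enlarging $J$ and $N$, we have
\[
\max_{j\le J}|\Psi_z^{(j)}(i)|\gg R(z)^{-N},\qquad\sup_{|w-i|\le1/2}|\Psi_z(w)|\ll R(z)^N.
\]
Indeed, in the first case $\Psi_z$ differs from $\phi_x|_kM_\tau$ by a rotation about $i$ and a unimodular constant, so Lemma~\ref{lem:jet} applies. In the second case, $\Psi_z$ lies in a compact family of nonzero holomorphic functions, by Lemma~\ref{lem:family}.

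Consider $\Psi(t)=y^{k/2}f(yt+iy)$ on $[0,1/y]$. Divide this range into intervals of length about $c_0T^{-2N}$, with $c_0$ small. If an interval contains a point with $R\le T$, then for some $j\le J$ either $|\Re\Psi^{(j)}|$ or $|\Im\Psi^{(j)}|$ is $\gg T^{-N}$ on the whole interval. Recall that a real function with $|\phi^{(j)}|\ge\lambda$ on an interval, $j\ge1$, satisfies $|\phi|\le\varepsilon$ on a set of measure $O((\varepsilon/\lambda)^{1/j})$~\cite[Section 2]{CCW}. For small $\varepsilon T^N$ we obtain
\[
\mathrm{meas}\{u\in[0,1]:y^{k/2}|f(u+iy)|<\varepsilon\}\ll T^{-1/2}+T^{2N}(\varepsilon T^N)^{1/J}.
\]
Taking $T$ to be a small power of $1/\varepsilon$ bounds the lower tail in \eqref{eq:tail}. The upper tail is bounded by \eqref{eq:R}. Since $\{|\mathbf U|>t\}$ is open, Lemma~\ref{lem:horo} gives the same bound for its measure in $\Gamma\backslash G$. In particular, $\mathbf U$ is integrable.

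Next we show that $e^{\mathbf U}$ has H\"older norm $T^{O(1)}$ over $X_T$, with a fixed exponent. For small $v_0$, the regions $\sigma_\rho\{v_0<v\le T\}$ cover $X_T$. On $v>v_0$, the function $\phi_x(\tau)$ is bounded and uniformly Lipschitz in $\tau$, and $\phi_x-\phi_\infty\ll|\tau-x|^{-\delta}$. It is also uniformly H\"older in $x$. Indeed, \eqref{eq:iter} is the boundary value of an iterated integral from $z$ to $\infty$, whose $\bar z$-derivative is $O((\Im z)^{-a})$ by \eqref{eq:h}. Suppose that the coordinates $\tau$ and $1/(\tau-x)$ change by at most a small $\varepsilon$. Then either $|\tau-x|\gg\varepsilon^{-1/4}$ at both points, or $x$ changes by $O(\varepsilon^{1/2})$. So $\phi_x(\tau)$ is uniformly H\"older in these coordinates. They have Lipschitz constant $O(T)$ over $X_T$, which proves the claim.

Finally, let $\mathbf U_T$ be $\max(\mathbf U,-\log T)$ multiplied by a Lipschitz cutoff that equals $1$ over $X_T$ and $0$ outside $X_{2T}$. It has H\"older norm $T^{O(1)}$, and $|\mathbf U_T|\le|\mathbf U|$. By \eqref{eq:tail}, \eqref{eq:R} and the Cauchy--Schwarz inequality, $|\mathbf U-\mathbf U_T|$ has mean $O(T^{-\delta})$ on each horocycle and on $\Gamma\backslash G$. Now apply Lemma~\ref{lem:horo} to $\mathbf U_T\varphi$, with $T$ a small power of $1/y$.
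\end{proof}

\subsection{Conclusion of the proof}

Since $v|\partial_\tau p|=p/2$, the function $|L_f|+v|W_f|$ is integrable on $X$. Let $F_T$ equal $1$ on $X_T$ and $\theta(v/T)$ in the cusps, where $\theta$ decreases smoothly from $1$ to $0$ on $[1,2]$. Then $\Delta_0F_T$ and $v\,\partial_\tau F_T$ are uniformly bounded and vanish on $X_T$. Integrating Lemma~\ref{lem:Stokes} over $X$ and letting $T\to\infty$, we find
\begin{equation}\label{eq:mass}
\mu_f(X)=\frac{kV}{4\pi}.
\end{equation}

Write $f=a_fq^{n_0}(1+O(q))$. Jensen's formula and Proposition~\ref{prop:log} give
\begin{equation}\label{eq:Jensen}
\Lambda(y)\coloneqq2\pi\sum_{\Im z>y}\ord_z(f)(\Im z-y)=-\frac k2\log y+\frac1V\int_XL_f\dvol-\log|a_f|+O(y^\delta).
\end{equation}
Here and below, $z$ runs over $\Gamma_\infty\backslash\bbH$. The function $\Lambda$ is convex, with right derivative $-2\pi\Div_y(f,1)/(Vy)$. Difference quotients with step $y^{1+\delta/2}$ therefore give
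\begin{equation}\label{eq:count}
\Div_y(f,1)=\mu_f(X)+O(y^{\delta/2}).
\end{equation}
So the positive measures $\Div_y(f,\cdot)$ converge vaguely to $\mu_f$ without loss of mass. Hence they converge on all bounded continuous functions.

For the rate, first let $F$ be smooth with bounded invariant derivatives up to order $3$, and let $\psi\in C_c^\infty((1/2,3))$. Put $t=v/y$. By \eqref{eq:PL},
\begin{multline*}
2\pi y\sum_z\ord_z(f)F(z)\psi(\Im z/y)\\
=\int_0^\infty\!\!\int_0^1\Bigl(U_\infty\bigl(t^2\psi''F+2t\psi'\,v\partial_vF-\psi\,\Delta_0F\bigr)+\frac k2\psi F\Bigr)\dd u\,\frac{\dd t}{t^2}.
\end{multline*}
The functions $F$, $v\partial_vF$ and $\Delta_0F$ are the values at $M_\tau$ of bounded Lipschitz functions on $\Gamma\backslash G$. Apply Proposition~\ref{prop:log}, and for the last term apply it to the constant form $f=e$, for which $\mathbf U=1$. The right-hand side is then a constant plus $O(\|F\|_{C^3}\|\psi\|_{C^2}y^\delta)$. By the convergence just proved, the constant is $2\pi V^{-1}\int F\,\dd\mu_f\int\psi(t)t^{-2}\dd t$.

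For bounded Lipschitz $F$, smooth both $F$ and the indicator function of $(1,2]$ at scale $\varepsilon$. Using \eqref{eq:count}, we get
\[
S(y)=\frac12\int_XF\,\dd\mu_f+O(\varepsilon+\varepsilon^{-5}y^\delta)
\]
in the notation of Section~\ref{sec:main}. We take $\varepsilon=y^{\delta/6}$ and sum over dyadic ranges as before. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Write $\partial_{\bar\tau}\hat f=v^{-k}\bar h$. Then $f=\hat f+B$, where
\[
B(\tau)=-i\int_v^\infty\overline{h(u+it)}\Bigl(\frac{v+t}2\Bigr)^{-k}\dd t .
\]
Fix a closed disc $\mathcal K\subset\bbH$, and let $\mathcal B_z$ be the hyperbolic disc of radius $2$ about $z$. For $z=u+iy\in\Gamma\mathcal K$, we have $y^{k/2}\hat f=O(1)$ on $\mathcal B_z$.

\subsection{Most discs contain no zero}

We claim that, for every $C$,
\begin{equation}\label{eq:escape}
\mathrm{meas}\Bigl\{u\in[0,1]:u+iy\in\Gamma\mathcal K,\ \inf_{\mathcal B_{u+iy}}y^{k/2}|f|\le C\Bigr\}\longrightarrow0\qquad(y\to0).
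\end{equation}
If $k<0$, the bound $h(u+it)\ll t^{k/2-1}$ shows that $B$ extends continuously to $\R$. Up to a constant factor and complex conjugation, its boundary values are those of the nonzero bounded holomorphic function $\int_0^\infty h(\tau+it)t^{-k}\dd t$. They are therefore nonzero almost everywhere, and \eqref{eq:escape} follows.

If $k=0$, then $f=B(z)+O(1)$ on $\mathcal B_z$. The rule $\gamma\cdot B(\tau)=B(\gamma\tau)$ defines an action of $\Gamma$ on $\C$ by Euclidean isometries. On $\Gamma\backslash(G\times\C)$, consider the images of Lebesgue measure on $[0,1]$ under $u\mapsto(M_{u+iy},0)$. The pairs $(\sigma,w)$ with $\sigma i\in\Gamma\mathcal K$ and $|B(\sigma i)-w|\le C'$ form a compact set in this space. So if \eqref{eq:escape} fails, these measures have a nonzero finite vague limit point. It is invariant under the upper unipotent subgroup. By Lemma~\ref{lem:horo}, its projection to $\Gamma\backslash G$ is at most the invariant measure.

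Convolving it in each fiber with the indicator function of the unit disc gives a bounded integrable density, hence a nonzero vector in $L^2(\Gamma\backslash(G\times\C))$. In a unitary representation of $G$, a vector fixed by the unipotent subgroup is fixed by $G$~\cite[Section 2.4]{Zim}. Thus $\Gamma$ preserves a nonzero finite measure on $\C$. It therefore has bounded orbits, and so it has a fixed point $w_0$. Then $|B-w_0|$ is a subharmonic function on $X$, bounded because $h$ is cuspidal. It is constant, which forces $h=0$. This proves \eqref{eq:escape}.

In particular, $v^{k/2}|f|$ is unbounded on $\Gamma\mathcal K$. By \eqref{eq:bm}, $f$ is not boundary modular of weight $k$.

\subsection{Every disc contains boundedly many zeros}

Choose an integer $J>-k/2$. If $f^{(J)}=0$, then $f$ is a nonzero constant and we are done. Otherwise, apply the operators $\partial_\tau+(k+2j)/(\tau-\bar z)$, for $j=0,\dots,J-1$ in turn, to
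\[
f_z(\tau)=f(\tau)+\int_{i\infty}^z\overline{h(w)}\Bigl(\frac{\tau-\bar w}{2i}\Bigr)^{-k}\dd\bar w .
\]
Each operator preserves the transformation law and raises the weight by $2$. The kernel becomes a constant multiple of $\bigl(\frac{\bar z-\bar w}{\tau-\bar z}\bigr)^J\bigl(\frac{\tau-\bar w}{2i}\bigr)^{-k-J}$, so the result extends continuously to real $z$. Hence $f^{(J)}$ is boundary modular of weight $k+2J$.

For $z\in\Gamma\mathcal K$, the $J$-th derivative of $f|_kM_z$ thus lies in a compact set of nonzero functions. Let $P_z$ be the Taylor polynomial of $f|_kM_z$ at $i$ of degree less than $J$. The functions $(f|_kM_z)/(1+\|P_z\|)$ form a normal family with no zero limit. By Hurwitz's theorem, the number of zeros of $f$ in $\mathcal B_z$ is bounded.

A zero $z'$ with $y<\Im z'\le2y$ lies in $\mathcal B_{u+iy}$ whenever $|u-\Re z'|\le y/2$. Take $\mathcal K$ to cover the $2$-neighborhood of the support of $F$. Then \eqref{eq:escape} gives $S(y)\to0$, and hence $\Div_y(f,F)\to0$. \qed

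\section{Applications}\label{sec:app}

In this section, $f$ is a quotient of nonzero mock modular forms, has weight $k$, and has leading Fourier coefficient $a_f$.

\subsection{Valence formula}

\begin{corollary}
We have
\[
\mu_f(X)+\sum_\rho\ord_\rho^*(f)=\frac{kV}{4\pi},\qquad\sum_{\Im z>y}\ord_z(f)=\frac{\mu_f(X)}{Vy}+O(y^{\delta-1}).
\]
\end{corollary}

\begin{proof}
The form \eqref{eq:norm} has weight $k-4\pi V^{-1}\sum_\rho\ord^*_\rho(f)$. Apply \eqref{eq:mass} and \eqref{eq:count} to the normalized numerator and denominator.
\end{proof}

\subsection{Rohrlich's formula}

From now on we assume that $\ord^*_\rho(f)=0$ for all $\rho$. Every $f$ can be brought into this form by \eqref{eq:norm} without changing its divisor. Normalizing the numerator and denominator separately, we may again take $f$ holomorphic in the proofs. Put $\psi_0(v,s)=v^s$ and, for $n>0$, $\psi_n(v,s)=2\pi\sqrt{nv}\,I_{s-1/2}(2\pi nv)/\Gamma(s)$. By \eqref{eq:count}, the series
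\[
\mathcal P_{f,n}(s)\coloneqq\sum_{z\in\Gamma_\infty\backslash\bbH}\ord_z(f)\,\psi_n(\Im z,s)\,e(-n\Re z)
\]
converges absolutely for $\Re s>1$. For modular $f$, it is the divisor sum of the Eisenstein series if $n=0$, and of the Maass--Poincar\'e series of index $-n$ if $n>0$.

\begin{corollary}\label{cor:Roh}
The function $\mathcal P_{f,0}(s)-\frac k{4\pi(s-1)}$ extends holomorphically to $\Re s>1-\delta$. Its value $K_f$ at $s=1$ satisfies
\[
\frac1V\int_XL_f\dvol=2\pi K_f-\frac k2+\log|a_f|.
\]
\end{corollary}

\begin{example}
For $f=E_2$ on $\SL_2(\Z)$, put $E_2^*=E_2-3/(\pi v)$. Then
\[
f_x=E_2^*+\frac3{\pi v}\cdot\frac{\bar\tau-x}{\tau-x}.
\]
The last fraction is uniformly distributed on the unit circle with respect to $p\,\dd x$, so $L_f=\log\max(v|E_2^*|,3/\pi)$. Summing over the zeros of $E_2$ modulo $\Z$, we get
\[
2\pi\sum_{E_2(z)=0}(\Im z)^s=\frac1{s-1}+1+\frac3\pi\int_X\log\max\Bigl(v|E_2^*|,\frac3\pi\Bigr)\dvol+O(s-1).
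\]
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:Roh}]
For $\Re s>1$, termwise integration gives
\[
2\pi\mathcal P_{f,0}(s)=s(s-1)\int_0^\infty\Lambda(y)y^{s-2}\,\dd y ,
\]
and $\Lambda(y)=0$ for large $y$. Let $C$ be the constant term in \eqref{eq:Jensen}. The integral equals $\frac k{2(s-1)^2}+\frac C{s-1}$ plus a function holomorphic for $\Re s>1-\delta$. Hence $2\pi K_f=C+k/2$.
\end{proof}

\subsection{The formulas of Bruinier--Kohnen--Ono and Bringmann--Kane}

\begin{corollary}\label{cor:BKO}
For $n>0$, the function $\mathcal P_{f,n}$ extends holomorphically to $\Re s>1-\delta$. With Euler's constant $\gamma_0$, we have
\begin{gather*}
\mathcal P_{f,n}(1)=-\mathrm{Coeff}_{q^n}\Bigl(\frac{\Theta f}f\Bigr),\\
\int_0^\infty\!\!\int_0^1(q^{-n}-\bar q^{\,n})\log(v^{k/2}|f|)\,\dd u\,\frac{\dd v}{v^2}=2\pi\bigl(\mathcal P_{f,n}'(1)-\gamma_0\mathcal P_{f,n}(1)\bigr).
\end{gather*}
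\end{corollary}

\begin{remark}
For modular $f$, the first identity is the formula of \cite{BKO,BKLOR} in the exact form of \cite[Corollary 4.5]{JKKM}. The second is the formula of \cite{BK} and \cite[Corollary 4.6]{JKKM}, with the inner product against the Poincar\'e series written in unfolded form.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:BKO}]
Let $\epsilon_n=\mathrm{Coeff}_{q^n}(\Theta f/f)$ and $c(v)=\int_0^1U_\infty(u+iv)e(-nu)\,\dd u$. For large $v$ we have $c(v)=\frac{\epsilon_n}{2n}e^{-2\pi nv}$. By \eqref{eq:PL},
\[
c''-(2\pi n)^2c=2\pi\sum_z\ord_z(f)\,e(-n\Re z)\,\delta_{\Im z}.
\]
As $v\to0$, Proposition~\ref{prop:log} gives $c(v)\ll v^\delta$, and \eqref{eq:count} gives $c'(v)\ll1/v$. The function $\psi_n$ satisfies $\psi_n''=((2\pi n)^2+s(s-1)v^{-2})\psi_n$. It is $O(v^{\Re s})$ near $0$ and asymptotic to $e^{2\pi nv}/\Gamma(s)$ at infinity. For $\Re s>1$, two partial integrations therefore give
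\[
2\pi\mathcal P_{f,n}(s)=s(s-1)\int_0^\infty c(v)\psi_n(v,s)\frac{\dd v}{v^2}-\frac{2\pi\epsilon_n}{\Gamma(s)}.
\]
The right-hand side is holomorphic for $\Re s>1-\delta$. Since $\psi_n(v,1)e(-nu)=q^{-n}-\bar q^{\,n}$, its value and derivative at $s=1$ give the two identities.
\end{proof}

\end{document}
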